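\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Order and exponents of the random field Ising transition on quenched scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the nature of the zero-temperature transition of the random field Ising model on sparse scale-free networks with degree exponent $\gamma>5/2$, without a mean-field approximation. The mean degree is large but independent of the system size, and the field density is smooth, positive, and symmetric. For $5/2<\gamma\le3$ the transition is continuous for every shape of the field distribution, including bimodal ones. For $\gamma>3$ it is continuous for unimodal fields and of first order whenever an area condition holds. The continuous transitions have $\beta=1/(2\gamma-5)$ for $\gamma<7/2$ and $\beta=1/2$ for $\gamma>7/2$. The mean-field value $1/(\gamma-3)$ holds only outside a window, whose width we find. For $\gamma<7/2$ we also show that the singular term behind the exponent is present at any mean degree.
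\end{abstract}

\maketitle

\section{introduction}

Cooperative behavior on a complex network is strongly influenced by its most connected nodes~\cite{Albert,Review}. On a scale-free (SF) network, with degree distribution $P_d(k)\sim k^{-\gamma}$, the pure Ising model has the order parameter exponent $\beta=1/(\gamma-3)$ for $3<\gamma<5$ and $\beta=1/2$ for $\gamma>5$~\cite{DGM,Leone,Dommers}. The same values follow from the mean-field theory in which the adjacency matrix is replaced by its average~\cite{Review}.

The random field Ising model (RFIM) adds quenched disorder to this picture. On the complete graph the shape of the field distribution decides the order of its transition~\cite{Schneider,Aharony}. On trees it is described by a recursion~\cite{Bruinsma}, and its exponents need not approach those of the complete graph at large degree~\cite{Dobrin}. Lee, Jeong, and Noh~\cite{LJN} developed the mean-field theory of its ground state on SF networks, which is reviewed in Ref.~\cite{Review}. They predicted no transition for $\gamma<3$. For $3<\gamma<5$ they obtained the order of the transition from the sign of an integral $D$ of the field distribution, with $\beta=1/(\gamma-3)$ in the continuous case. For $\gamma>5$ the curvature of the distribution at the origin takes the place of $D$. Their simulation at $\gamma=4$ gave $\beta=0.75$ instead of $1$, and they left open whether the approximation was responsible.

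That theory omits a noise. The neighbors of a node of degree $k$ are randomized by their own fields, so their total influence fluctuates by about $\sqrt k$. At a large enough hub this exceeds the random field. A similar noise is known to single out $\gamma=5/2$ in majority-rule dynamics~\cite{Zhou,Chen}, and the mean-field theory of the majority-vote model gives $\beta=1/(2\gamma-5)$ for $5/2<\gamma<7/2$~\cite{Alencar}.

Here we treat the true ground state of the RFIM on a quenched network. At large mean degree we prove that it has this exponent, that the value $1/2$ takes over at $\gamma=7/2$ rather than $5$, and that a first-order transition requires $\gamma>3$. We also confirm the first-order condition of Ref.~\cite{LJN} and show that its converse fails. Section~II derives an exact self-consistency equation, and Sec.~III reduces it to one variable. Section~IV obtains the nature of the transition and ends with a precise statement of the main result. Section~V treats arbitrary mean degree, and Sec.~VI concludes.

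\section{exact self-consistency equation}

We consider Ising spins $s_i=\pm1$ with the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{i<j}a_{ij}s_is_j-\sum_i(h_i+H)s_i .
\end{equation}
The network is the Poissonian random graph~\cite{NR}, a variant with independent links of the static model~\cite{Goh} simulated in Ref.~\cite{LJN}. Each of the $N$ nodes has an independent weight $w_i$, its expected degree, with density $(\gamma-1)k_0^{\gamma-1}w^{-\gamma}$ on $w\ge k_0$ and mean $\bar w$. The link numbers $a_{ij}$ are independent Poisson variables with means $w_iw_j/(N\bar w)$. We take $\gamma>5/2$ throughout. The weight $W$ at the end of a link has density $(\gamma-2)k_0^{\gamma-2}w^{1-\gamma}$. We write $\langle\cdot\rangle$ for the average over $W$ and $\E$ for other averages.

The fields are $h_i=\Delta\xi_i$, where the $\xi_i$ are independent with density $p_0$. We assume that $p_0$ is even, strictly positive, and smooth, and that it decreases rapidly together with its derivatives. Symmetric mixtures of finitely many Gaussians are examples. We call $p_0$ \emph{unimodal} if it is nonincreasing for $x\ge0$ and $p_0''(0)<0$. Let $\varphi(t)=\E e^{it\xi}$ and $G(x)=2\int_0^xp_0$. The order parameter is the weighted spontaneous magnetization of the ground state,
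\begin{equation}
M=\lim_{H\downarrow0}\lim_{N\to\infty}\frac{\sum_iw_is_i}{\sum_iw_i}.
\label{M}
\end{equation}
We shall see that the inner limit exists in probability for all but countably many $H$.

\subsection{Ground state}

We first show that the ground state is essentially a local function of the disorder. This rests on the known relation between minimum cuts and total variation minimization~\cite{Hochbaum,Chambolle}. Locality of maximum flows at bounded degree was shown in Ref.~\cite{Csoka}.

Give every link a flow $z_{ij}=-z_{ji}\in[-1,1]$, and put $\theta_i=h_i-\sum_jz_{ij}$, where the sum is over the links at $i$. Choose the flows to minimize $F=\frac12\sum_i\theta_i^2$. The minimizing $\theta$ is unique, and $z_{ij}=1$ whenever $\theta_i>\theta_j$. Since $s_is_j\le1-z_{ij}(s_i-s_j)$, we have
\[
-\mathcal H\le K+\sum_i(\theta_i+H)s_i ,
\]
where $K$ is the number of links. Equality holds at $s_i=\sgn(\theta_i+H)$, which is therefore the ground state.

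The ground state of a ferromagnet is nondecreasing in each field, hence so is $\theta$. An order-preserving map that conserves the sum is a contraction in $\ell^1$~\cite{CT}, and this applies to $h\mapsto\theta$. Deleting a link is equivalent to changing two fields by at most $1$ each. It thus changes $\theta$ by at most $2$ in $\ell^1$.

Delete all links at nodes of degree above $L$. For large $L$ these are a small fraction of the links. On the remaining graph $\nabla F$ has Lipschitz constant at most $2L$, so $R$ steps of projected gradient descent from $z=0$ bring $F$ within $LK/R$ of its minimum (Theorem~3.1 of Ref.~\cite{Beck}). The minimizer is the point of least norm in a convex set, so the resulting vector $\tilde\theta$ is within squared distance $2LK/R$ of it. Consequently $\theta_i-\tilde\theta_i$ is small in probability when $L$ and then $R$ are large, for a node $i$ drawn in proportion to its weight. Moreover, $\tilde\theta_i$ depends only on the ball of radius $R+2$ around $i$.

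The empirical law of such balls converges in probability to that of a branching process, in which a node of weight $W$ has a Poisson($W$) number of children. Balls around finitely many independently drawn nodes are asymptotically disjoint and independent~\cite{NR,Hofstad}. The weighted empirical law of $\theta$ therefore has a nonrandom limit. We exclude the countably many $H$ for which it has an atom at $-H$. For the other $H$, the inner limit in Eq.~(\ref{M}) exists, and $s_i=\sgn(\tilde\theta_i+H)$ with probability close to one.

Now add a node of weight $W$ and field $h$. It attaches to a Poisson($W$) number of nodes $j_1,\dots,j_k$, drawn in proportion to their weights. Let $s(x)$ be the ground state of the old network when these $k$ fields are raised by $x$. Integrating the derivative of its energy shows that the new spin is $\sgn(h+H+S)$, with
\[
S=\sum_{l=1}^k\frac12\int_{-1}^1s_{j_l}(x)\,dx .
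\]
As $p_0>0$, the shift multiplies the law of the fields by a density that does not depend on $N$. Unlikely events thus remain unlikely, and the local approximation still applies. It sees only the shift at $j_l$ itself. Hence the $k$ terms converge to independent copies of a variable $U\in[-1,1]$.

For $|x|<1$, a term exceeds $x$ precisely when its spin points up after its own field is lowered by $x$. The new node has the same local limit as $j_l$. The function $v_H(x)=\E\sgn(U-x)$ therefore satisfies $v_H(x)=\langle\E\sgn(h+H+S-x)\rangle$, and $v_H(0)$ is the magnetization. It increases with $H$, and $v_{-H}(x)=-v_H(-x)$. Letting $H\downarrow0$, we obtain a solution of the self-consistency (SC) equation
\begin{equation}
v(x)=\langle\E\sgn(h+S-x)\rangle,\qquad|x|<1,
\label{SC}
\end{equation}
where $S$ is the sum of a Poisson($W$) number of copies of $U$, and $v(x)=\E\sgn(U-x)$. This is the usual zero-temperature cavity recursion~\cite{Bruinsma}. With $v_e$ and $v_o$ the even and odd parts of $v$, the ground-state solution obeys
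\begin{equation}
v_e\ge0,\qquad M=v_e(0).
\end{equation}

\subsection{Stability}

Let $\rho_W$ be the density of $h+S$. Differentiating the Poisson average, we find that the linearization of Eq.~(\ref{SC}) is
\[
(Au)(x)=\int_{-1}^1\langle W\rho_W(x-y)\rangle\,u(y)\,dy ,
\]
which has a strictly positive kernel. We call a solution \emph{symmetric} if $v_e=0$. One exists by Schauder's theorem. For a symmetric solution $A$ is self-adjoint, and we denote its norm by $\lambda$.

Interpolate linearly between $v_{-H}$ and $v_H$, and let $A_H$ be the average of $A$ along this segment. For $H>0$ the difference $u_H=v_H-v_{-H}$ satisfies $u_H>A_Hu_H\ge0$. At $H=0^+$ the same interpolation gives $v_e=A_{0^+}v_e$. By positivity of the kernel, $M=0$ forces $v_e=0$.

In that case restrict the average to $W\le L$. The truncated kernel of $A_H$ converges uniformly to the truncated kernel of $A$ as $H\downarrow0$, so it eventually exceeds $1-\epsilon$ times the latter. Pairing $u_H>A_Hu_H$ with the positive top eigenfunction of the truncated $A$ shows that its eigenvalue is at most $1/(1-\epsilon)$. Letting $\epsilon\to0$ and $L\to\infty$, we conclude that
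\begin{equation}
M=0\quad\Longrightarrow\quad\text{the ground-state solution is symmetric and has }\lambda\le1 .
\label{stab}
\end{equation}

\section{equation of state}

In this section and the next, $k_0$ is sufficiently large. The letters $c$ and $C$ denote positive constants that depend only on $\gamma$ and $p_0$. The same applies to the constants in $\mathcal O(\cdot)$ and in $X\asymp Y$, which means $cY\le X\le CY$. We set
\[
\sigma=\sqrt{\Delta^2+W},\qquad\Lambda(\Delta)=\langle W/\sigma\rangle .
\]
Since $\gamma>5/2$, $\Lambda$ is finite and decreases to zero as $\Delta\to\infty$.

Write $\E e^{itU}=1-a(t)+ib(t)$ and $\hat u(t)=\frac12\int_{-1}^1u(x)\cos tx\,dx$. Integration by parts gives
\begin{equation}
a=1-\cos t+\frac t2\int_{-1}^1v_o(x)\sin tx\,dx,\qquad b=t\,\hat v_e .
\label{ab}
\end{equation}
We put $m=\E U=\hat v_e(0)$. As $\E e^{itS}=e^{-W(a-ib)}$, Fourier inversion turns Eq.~(\ref{SC}) into
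\begin{align}
v_e(x)&=\frac2\pi\int_0^\infty\cos(tx)\,\varphi(\Delta t)\,\hat v_e\,\kappa\,dt,\qquad
\kappa=\langle We^{-Wa}\sinc(Wb)\rangle,\label{ve}\\
v_o(x)&=-\frac2\pi\int_0^\infty\frac{\sin tx}t\,\varphi(\Delta t)\,\langle e^{-Wa}\cos(Wb)\rangle\,dt,\label{vo}
\end{align}
where $\sinc z=(\sin z)/z$. For a symmetric solution, $A$ acts on even functions as the right-hand side of Eq.~(\ref{ve}) with $b=0$.

\subsection{Basic bounds}

For a symmetric solution, a constant test function gives $\lambda\ge\frac12\langle W\,\E(2-|h+S|)_+\rangle$. Using $p_0(x)\ge c(1-|x|)_+$ and Parseval's identity, we get
\[
\lambda\ge c\Big\langle W\int_0^\infty\sinc^2(t)\sinc^2(\Delta t/2)\,e^{-Wa}dt\Big\rangle\ge c_0\Lambda .
\]
The last step keeps only $t\le1/\sigma$ and uses $a\le t^2/2$. Define $\Delta_0$ by $\Lambda(\Delta_0)=2/c_0$. By Eq.~(\ref{stab}), $M>0$ for all $\Delta\le\Delta_0$. Since $\Lambda\ge k_0/(\Delta^2+k_0)^{1/2}$, we have $\Delta_0\ge ck_0$. From now on $\Delta\ge\Delta_0$, so that $\Lambda\le C$.

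For any solution, $U$ has the density $\langle\rho_W(x)\rangle\le C/\Delta$ in $(-1,1)$, and the rest of its mass is at $\pm1$. This density is also at least $c/\Delta$. Indeed, $W\le Ck_0$ with probability $1/2$, and $\E|S|\le W$, so $|S|\le C\Delta$ with probability at least $1/4$. It follows that
\begin{equation}
a=\tfrac12t^2\,[1+\mathcal O(t^2+1/\Delta)]\quad(t\le1),\qquad
a\ge\underline a\equiv\begin{cases}t^2/3,&t\le1,\\ c/\Delta,&t>1.\end{cases}
\label{abound}
\end{equation}
For each $j\ge0$ this implies
\begin{equation}
\int_0^\infty t^j|\varphi(\Delta t)|\,e^{-W\underline a/2}\,dt\le C_j\,\sigma^{-j-1}.
\label{B}
\end{equation}
On $t\le1$ either of the last two factors cuts off the integral. The range $t>1$ contributes at most $C_j\Delta^{-j-1}e^{-cW/2\Delta}$, which suffices because $\sigma^2\le\Delta^2(1+W/\Delta)$. The bound holds for any rapidly decreasing function in place of $\varphi$.

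Take a symmetric solution, with quantities $v^0$, $a_0$, and $\kappa_0$. By Eq.~(\ref{B}) its kernel is continuous. The Perron--Frobenius theorem then gives a simple top eigenvalue $\lambda$ with a positive even eigenfunction $g$, which we normalize by $\hat g(0)=1$. Both $g$ and the ground-state $v_e$ are nonnegative. Hence, if $m>0$, both $\hat g$ and $\hat v_e/m$ are bounded by $1$ in modulus, equal $1+\mathcal O(t^2)$, and exceed $1/2$ for $t\le1$. Inserting $1-\cos tx\le t^2/2$ and Eq.~(\ref{B}) into Eq.~(\ref{ve}) and into $\lambda g=Ag$, we find
\begin{equation}
v_e(x)=m\,[1+\mathcal O(\Delta^{-2})],\qquad g(x)=1+\mathcal O(\Delta^{-2}).
\label{flat}
\end{equation}
In particular $M\asymp m$.

\subsection{Reduction to one variable}

Let $Z$ be a standard Gaussian variable, and define
\begin{equation}
f_w(m)=\E\,G\Big(\frac{wm+\sqrt w\,Z}\Delta\Big),\qquad f=\langle f_W\rangle .
\end{equation}
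Without the term $\sqrt w\,Z$, $m=f(m)$ would be the SC equation of Ref.~\cite{LJN}. The nonlinearity of $f_w$ and its natural size are
\begin{align*}
\psi_w&=f_w'(0)-\frac{f_w(m)}m=\frac{2w}\pi\int_0^\infty\varphi(\Delta t)\,e^{-wt^2/2}\,[1-\sinc(wmt)]\,dt,\\
\omega_w&=\frac w\sigma\min\Big\{1,\frac{w^2m^2}{\sigma^2}\Big\},
\end{align*}
where $\sigma$ is evaluated at $W=w$. We put $\Psi=\langle\psi_W\rangle$ and $\Omega=\langle\omega_W\rangle$. The inequality
\begin{equation}
\min\{1,w^2m^2t^2\}\le(1+\sigma^2t^2)\min\{1,w^2m^2/\sigma^2\}
\label{minineq}
\end{equation}
shows that $|\psi_w|\le C\omega_w$.

We first compare the odd parts. Let $\eta=\sup|v_o-v^0|$. Equation~(\ref{ab}) gives $|a-a_0|\le\eta t^2/2$ and $|b|\le mt$. From Eqs.~(\ref{vo}), (\ref{B}), and (\ref{minineq}),
\[
\eta\le C\langle\omega_W/W\rangle+C\eta\,\langle W/\sigma^3\rangle\le C\Omega/k_0+C\eta/\Delta^2 .
\]
Thus $\eta\le C\Omega/k_0$. The same estimate with $m=0$ shows that the symmetric solution is unique, so $\lambda$ is a function of $\Delta$.

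Suppose now that $M>0$. Pairing Eq.~(\ref{ve}) with $g$, and $\lambda g=Ag$ with $v_e$, we obtain the exact identity
\begin{equation}
\frac{\lambda-1}2\int_{-1}^1g\,v_e\,dx=\frac2\pi\int_0^\infty\hat g\,\hat v_e\,\varphi(\Delta t)
\Big\langle We^{-Wa}(1-\sinc Wb)+W(e^{-Wa_0}-e^{-Wa})\Big\rangle dt .
\label{identity}
\end{equation}
The second term contributes at most $Cm\eta\langle W^2/\sigma^3\rangle\le Cm\Omega/k_0$. For the first term we use
\[
\Big|\hat g\,\frac{\hat v_e}m\,e^{-Wa}(1-\sinc Wb)-e^{-Wt^2/2}(1-\sinc Wmt)\Big|
\le C\Big(t^2+\frac1\Delta\Big)e^{-W\underline a/2}\min\{1,W^2m^2t^2\}.
\]
For $t\le1$ this follows from Eq.~(\ref{abound}), because $1-\sinc z$ and $z\,(\sinc z)'$ are both $\mathcal O(\min\{1,z^2\})$. For $t>1$ each product on the left obeys the bound separately. By Eqs.~(\ref{B}) and (\ref{minineq}), the first term equals $m[\Psi+\mathcal O(\Omega/\Delta)]$. With Eq.~(\ref{flat}), we arrive at the equation of state
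\begin{equation}
\lambda(\Delta)-1=\Psi(m)+\mathcal O\big(\Omega(m)/k_0\big)\qquad\text{whenever }M>0 .
\label{EOS}
\end{equation}
The error is small relative to the size of the nonlinear term, uniformly as $m\to0$. We can therefore approach the transition at fixed $k_0$.

\subsection{Instability point}

Let $n_w$ be the centered Gaussian density of variance $w$. Then $f'(0)=2\langle W\,\E n_W(\Delta\xi)\rangle\asymp\Lambda$. Pairing $\lambda g=Ag$ with $g$ and estimating as above gives $\lambda=f'(0)[1+\mathcal O(1/\Delta)]$. Furthermore,
\[
-\Delta\,\partial_\Delta f'(0)=2\langle\E\,\Delta^2\xi^2n_W(\Delta\xi)\rangle\asymp\Lambda .
\]
For the lower bound, each $W\le\Delta^2$ contributes at least $cW/\Delta$, and these weights carry a fixed fraction of $\Lambda$.

Now compare the symmetric solutions at $\Delta$ and $\Delta'=(1+\delta)\Delta$, with $0<\delta\le1$. The difference $\varphi(\Delta t)-\varphi(\Delta't)$ is bounded by $\delta$ times a rapidly decreasing function of $\Delta t$. The estimate used for $\eta$ then shows that the two solutions differ by at most $C\delta/\Delta$. Pairing each eigenvalue equation with the other eigenfunction, as in Eq.~(\ref{identity}), gives
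\begin{equation}
\lambda(\Delta)-\lambda(\Delta')=f'(0)\big|_\Delta-f'(0)\big|_{\Delta'}+\mathcal O(\delta\Lambda/\Delta)\asymp\delta\Lambda .
\label{mono}
\end{equation}
So $\lambda$ decreases continuously and strictly, from $\lambda(\Delta_0)\ge2$ to zero. It equals $1$ at a single point $\Delta_*$, and Eq.~(\ref{stab}) shows that $M>0$ \emph{for every} $\Delta<\Delta_*$. With $\tau=1-\Delta/\Delta_*$, we have $\lambda-1\asymp\tau$ for $0<\tau\le\tau_0$, where $\tau_0>0$ does not depend on $k_0$.

Up to a factor $1+\mathcal O(1/k_0)$, $\Delta_*$ is the root of $f'(0)=1$. As $k_0\to\infty$,
\begin{equation}
\Delta_*\simeq\begin{cases}
2p_0(0)\langle W\rangle,&\gamma>3,\\
2p_0(0)\,k_0\ln k_0,&\gamma=3,\\
\big[\pi^{-1/2}(\gamma-2)\,\Gamma(\gamma-\tfrac52)\,\E|\xi|^{5-2\gamma}\,(2k_0)^{\gamma-2}\big]^{1/(2\gamma-5)},&\gamma<3 .
\end{cases}
\label{Dstar}
\end{equation}
The first two lines use $\E n_w(\Delta\xi)\simeq p_0(0)/\Delta$ for $w\ll\Delta^2$. For the third we extend the average down to $w=0$, at a cost $\mathcal O(k_0/\Delta)$, and use $\int_0^\infty w^{3/2-\gamma}e^{-y^2/2w}dw=\Gamma(\gamma-\frac52)(y^2/2)^{5/2-\gamma}$.

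\section{nature of the phase transition}

Let $\Delta_c=\sup\{\Delta:M>0\}$. It is finite, because Eq.~(\ref{EOS}) requires $1\le C\Lambda$ in the ordered phase. Suppose that the ground state obeys
\begin{equation}
\Psi(m)\ge c\,\Omega(m)
\label{cond}
\end{equation}
whenever $M>0$ and $\Delta\ge(1-\tau_0)\Delta_*$. Then Eq.~(\ref{EOS}) gives $\lambda-1\asymp\Omega>0$. Hence $M=0$ for $\Delta\ge\Delta_*$, and $\Omega(m)\asymp\tau$ just below $\Delta_*$. For $m\le1/\Delta$, splitting the integral for $\Omega$ at $w=\Delta^2$ and $w=m^{-2}$ gives
\begin{equation}
\Omega\asymp\begin{cases}
k_0^{\gamma-2}m^{2\gamma-5},&\gamma<7/2,\\
k_0^{3/2}m^2\ln[e/(m\Delta)],&\gamma=7/2,\\
\langle W^3/\sigma^3\rangle\,m^2,&\gamma>7/2 .
\end{cases}
\label{Omega}
\end{equation}
Since $\Omega$ increases with $m$, the transition is \emph{continuous}, with $\Delta_c=\Delta_*$. At fixed $k_0$ and as $\tau\downarrow0$, the order parameter lies between two positive multiples of
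\begin{equation}
\tau^{1/(2\gamma-5)}\ \ (\gamma<7/2),\qquad(\tau/|\ln\tau|)^{1/2}\ \ (\gamma=7/2),\qquad\tau^{1/2}\ \ (\gamma>7/2).
\label{beta}
\end{equation}

Condition~(\ref{cond}) holds for every unimodal $p_0$. To see this, let $r$ be the density of $\xi\cos\alpha+Z\sin\alpha$, where $\cos\alpha=\Delta/\sigma$. Then
\begin{equation}
\psi_w=\frac{2w}\sigma\int_0^1\big[r(0)-r(uwm/\sigma)\big]\,du .
\label{r}
\end{equation}
A convolution of even unimodal densities is even and unimodal. Also $r''(0)<0$ for all $\alpha\in[0,\pi/2]$. At the end points this is clear, and in between $r''(0)$ is minus the integral of the product of the derivatives of the two densities. Since $r$ depends continuously on $\alpha$ in $C^3$, compactness gives $r(0)-r(y)\ge c\min\{1,y^2\}$. Hence $\psi_w\ge c\,\omega_w$ for all $w>0$.

To detect a jump when $\gamma>3$, we compare energies. Define the area
\[
\mathcal A_\Delta(m)=\int_0^m\big[\langle G(Wu/\Delta)\rangle-u\big]\,du ,
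\]
which depends on $\Delta$ and $k_0$ only through their ratio. Let $\mathcal A$ be its value at $\Delta_{\rm MF}=2p_0(0)\langle W\rangle$. The function $\mathcal A$ is determined by $\gamma$ and $p_0$ alone.

For fixed spins and weights, $\sum_{i<j}a_{ij}s_is_j$ is a difference of independent Poisson variables whose means add up to $\mu\simeq N\bar w/2$. A deviation $y\le2\mu$ from its mean has probability at most $2e^{-y^2/4\mu}$. Take $y=2N\sqrt{\bar w}$ and sum over the $2^N$ configurations. With probability tending to one, all of them satisfy
\[
-\frac{\mathcal H}N=\frac{\bar w}2M_s^2+\frac1N\sum_i(h_i+H)s_i+\mathcal O(\sqrt{k_0}),
\]
where $M_s=\sum_iw_is_i/\sum_iw_i$. Note that $\E|h_i+w_im|-\bar wm^2/2=\E|h_i|+\bar w\mathcal A_\Delta(m)$. As $H\downarrow0$, the ground-state value of $-\mathcal H/N$ is thus at most $\E|h_i|+\bar w\mathcal A_\Delta(M)+\mathcal O(\sqrt{k_0})$. The trial state $s_i=\sgn(h_i+w_im)$, together with $M_s^2\ge2mM_s-m^2$, gives the corresponding lower bound for every $m$. Therefore
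\begin{equation}
\mathcal A_\Delta(M)\ge\max_m\mathcal A_\Delta(m)-Ck_0^{-1/2}.
\label{energy}
\end{equation}

Suppose that $\mathcal A(m)>0$ for some $m$. This persists at $\Delta=(1+\epsilon)\Delta_{\rm MF}$ for some $\epsilon>0$, where Eq.~(\ref{energy}) then forces $M>0$. By Eq.~(\ref{Dstar}), $\Delta_c>(1+\epsilon/2)\Delta_*$, so $1-\lambda\ge c$ near $\Delta_c$. Equation~(\ref{EOS}) now gives $\Omega(m)\ge c$ whenever $M>0$ there. But $\Omega\le\langle(W/\Delta)\min\{1,W^2m^2/\Delta^2\}\rangle$ tends to zero with $m$, uniformly in $k_0$, because $\gamma>3$. Every nonzero value of $M$ near $\Delta_c$ thus exceeds a constant independent of $k_0$, and the transition is of \emph{first order}.

We now examine the three ranges of $\gamma$.

\subsection{$\gamma>5$ case}

Here $\mathcal A(m)$ has the sign of $p_0''(0)$ at small $m$, so $p_0''(0)>0$ implies a first-order transition. Suppose instead that $p_0''(0)<0$ and $\mathcal A<0$ on $(0,1]$. Only $\Delta\asymp k_0$ matters, since $M=0$ at small $\Lambda$. As $\mathcal A_\Delta$ decreases with $\Delta$, Eq.~(\ref{energy}) makes $m$ as small as we wish for all $\Delta\ge(1-\tau_0)\Delta_*$, once $\tau_0$ is small and $k_0$ is large.

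In this range $\Omega\asymp m^2$. The weights $w>Lk_0$ contribute at most $CL^{5-\gamma}m^2$ to $|\Psi|$. For fixed $L$ and $w\le Lk_0$, both $\alpha$ and $wm/\sigma$ in Eq.~(\ref{r}) are small. Hence $\psi_w\ge c\,\omega_w$, with $c$ independent of $L$. Choosing $L$ large gives Eq.~(\ref{cond}), and the transition is continuous with $\beta=1/2$. Apart from borderline cases, the area condition thus decides the order for every $p_0$.

\subsection{$3<\gamma\le5$ case}

For unimodal fields the exponent is $1/2$ for $\gamma>7/2$ and $1/(2\gamma-5)$ for $\gamma<7/2$. When $\gamma<5$ and $1/\Delta\le m\le1$, the average $\Omega$ is dominated by $w\asymp\Delta/m$, which gives $\Omega\asymp m^{\gamma-3}$. Therefore
\begin{equation}
M\asymp\tau^{1/(\gamma-3)}\qquad\text{for }k_0^{3-\gamma}\le\tau\le\tau_0 .
\label{cross}
\end{equation}
The mean-field exponent holds outside a window of width $k_0^{3-\gamma}$, and Eq.~(\ref{beta}) takes over inside it.

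For $\gamma<5$, the sign of $\mathcal A(m)$ at small $m$ is that of the constant of Ref.~\cite{LJN},
\[
D=\int_0^\infty x^{1-\gamma}\,[G(x)-2p_0(0)x]\,dx .
\]
So $D>0$ does imply a first-order transition. However, $D<0$ does not imply a continuous one. Let $p_1$ consist of two narrow Gaussian peaks at $\pm1$. Then $\Delta_{\rm MF}/k_0$ is small and $\mathcal A(1)$ is close to $1/2$. Take
\[
p_0(x)=(1-\epsilon^{1+\zeta})\,p_1(x)+\epsilon^\zeta n_1(x/\epsilon),\qquad0<\zeta<\min\{\gamma-3,2\}.
\]
As $\epsilon\to0$, both $p_0(0)$ and $G$ converge to those of $p_1$, so $\mathcal A(1)$ stays positive. The added peak contributes a negative multiple of $\epsilon^{3+\zeta-\gamma}$ to $D$, so $D\to-\infty$. For $\gamma>5$ the same example has a first-order transition with $p_0''(0)<0$.

\subsection{$5/2<\gamma\le3$ case}

In this range the hubs enforce Eq.~(\ref{cond}) for every $p_0$. For any fixed $L$, $\Lambda(Lk_0)\to\infty$ as $k_0\to\infty$, so $\Delta_0/k_0\to\infty$. Let $\tilde\Psi$ be the integral defining $\Psi$, extended down to $w=0$. The added part is at most $Ck_0^3m^2/\Delta^3$ in modulus. The weights $\Delta\le w\le2\Delta$ alone give $\Omega\ge c(k_0/\Delta)^{\gamma-2}m^2$. Hence $|\tilde\Psi-\Psi|\le C(k_0/\Delta)^{5-\gamma}\Omega$, which is negligible.

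The variable $wm+\sqrt w\,Z$ has the density $n_w(y)e^{my-wm^2/2}$, so
\[
\psi_w=2\int_0^\infty G(y/\Delta)\,y\,n_w(y)\Big[1-e^{-wm^2/2}\,\frac{\sinh my}{my}\Big]dy .
\]
Put $\nu=\gamma-3/2$. The $w$ integral is a modified Bessel function,
\[
\int_0^\infty w^{-\nu-1}e^{-y^2/2w-wm^2/2}\,dw=2(m/y)^\nu K_\nu(my).
\]
With $Q(z)=z^{\nu-1}K_\nu(z)\sinh z$, we obtain
\begin{equation}
\tilde\Psi=\frac{4(\gamma-2)k_0^{\gamma-2}}{\sqrt{2\pi}}\int_0^\infty G(y/\Delta)\,y^{4-2\gamma}\,[Q(0)-Q(my)]\,dy .
\label{Bessel}
\end{equation}
The exchange of integrals is allowed: the $w$ integral of the absolute value is $\mathcal O(y^{7-2\gamma})$ at small $y$ and $\mathcal O(y^{4-2\gamma})$ at large $y$.

The function $Q$ is decreasing. Indeed,
\[
(\ln Q)'=\coth z-\frac1z-\frac{K_{\nu-1}(z)}{K_\nu(z)} .
\]
The representation $K_\nu(z)=\int_0^\infty e^{-z\cosh u}\cosh\nu u\,du$ shows that $K_\nu$ is log-convex in $\nu$. For $\nu\le3/2$ the ratio is therefore at least $K_{1/2}/K_{3/2}=z/(1+z)$. Finally, $\coth z-1/z<z/(1+z)$ is equivalent to $e^{2z}>1+2z+2z^2$, which is true.

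Thus Eq.~(\ref{Bessel}) integrates $G$ against a positive weight. Every admissible $p_0$ has $G(y)\asymp\min\{1,y\}$ for $y>0$. So $\tilde\Psi$ is at least a constant times its value for Gaussian fields, which is at least $c\,\Omega$ by the unimodal case. This proves Eq.~(\ref{cond}). The argument stops at $\gamma=3$, because $Q(z)$ grows as $z^{\gamma-3}$ beyond it.

\medskip

We collect what has been proved. \emph{Fix $\gamma>5/2$ and an admissible $p_0$. Then the following holds for all sufficiently large $k_0$.}
\begin{enumerate}
\item \emph{Suppose that (a) $\gamma\le3$, or (b) $p_0$ is unimodal, or (c) $\gamma>5$, $p_0''(0)<0$, and $\mathcal A<0$ on $(0,1]$. Then $M>0$ exactly when $\Delta<\Delta_*$, with $\Delta_*$ given asymptotically by Eq.~(\ref{Dstar}). The transition is continuous and obeys Eq.~(\ref{beta}).}
\item \emph{Suppose that $\gamma>3$ and $\mathcal A(m)>0$ for some $m\in(0,1]$. Then $\Delta_c>\Delta_*$, and the transition is of first order.}
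\end{enumerate}

\section{arbitrary mean degree}

For $5/2<\gamma<7/2$ the singular term in Eq.~(\ref{Omega}) does not require large $k_0$. Fix any $k_0>0$ and any admissible $p_0$. Suppose that a continuous transition occurs at some $\Delta_c>0$, in the sense that $0<M(\Delta_n)\to0$ along a sequence $\Delta_n\to\Delta_c$. Constants may now depend on $k_0$ and $\Delta_c$.

The density of $U$ in $(-1,1)$ is still bounded below. Hence $a\ge\underline a$, and Eq.~(\ref{B}) holds, with $\underline a=c\min\{t^2,1\}$. The identity $v_e=A_{0^+}v_e$ gives $M\ge cm$, so $m\to0$. By Eqs.~(\ref{SC}) and (\ref{ve}), $v$ is bounded in $C^2$ and $v_e/m$ is bounded in $C^1$. Along a subsequence, $v$ converges in $C^1$ to a symmetric solution, and $v_e/m$ converges uniformly to a nonnegative eigenfunction $g$ of its operator $A$ with eigenvalue $1$. So $\lambda=1$ there, and $M/m\to g(0)>0$.

This eigenvalue is simple and $g$ is even, so $1-A$ is invertible on odd functions. A perturbation $u$ of $v_o$ changes $a$ by at most $C\|u\|_{C^1}\min\{t^2,1\}$. By Eq.~(\ref{B}), the right-hand side of Eq.~(\ref{vo}) with $b=0$ is then a continuously differentiable function of $\Delta$ and of $v_o\in C^1$, with derivative $A$. The implicit function theorem gives a continuously differentiable branch $v^0(\Delta)$ of symmetric solutions, with eigenvalue $\lambda(\Delta)$. Restoring $b$ changes Eq.~(\ref{vo}) by $\mathcal O(m^2\langle W^2/\sigma^3\rangle)=\mathcal O(m^2)$ in $C^1$. Hence $\eta=\mathcal O(m^2)$.

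Divide Eq.~(\ref{identity}) by $m$. Its second term is $\mathcal O(m^2)$, and so is the range $t>1$ of its first term. In the remainder substitute $W=u/m^2$ and $t=mt'$. Then $Wa\to qut'^2/2$ and $Wb\to ut'$, where $q>0$ is the limit of $\E U^2$. After $m^{2\gamma-5}$ is extracted, the integrand is dominated by $Cu^{2-\gamma}e^{-cut'^2}\min\{1,u^2t'^2\}$. This is integrable precisely for $5/2<\gamma<7/2$. The remainder is therefore asymptotic to
\[
m^{2\gamma-5}\,\frac2\pi(\gamma-2)k_0^{\gamma-2}\int_0^\infty\!\!\int_0^\infty u^{2-\gamma}e^{-qut'^2/2}\,(1-\sinc ut')\,du\,dt' ,
\]
which is positive and dominates $m^2$. Along the subsequence we conclude that
\begin{equation}
\lambda(\Delta_n)-1\simeq B\,M(\Delta_n)^{2\gamma-5},\qquad B>0 .
\end{equation}
No choice of the field distribution makes $B$ vanish, so the leading nonlinearity cannot change sign as it does at an ordinary tricritical point. \emph{At any mean degree, a continuous transition with $5/2<\gamma<7/2$ has $\beta=1/(2\gamma-5)$, unless $\lambda'(\Delta_c)=0$.} For large $k_0$, Eq.~(\ref{mono}) rules out this exception.

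\section{discussion and conclusions}

For the pure Ising model, averaging the adjacency matrix preserves the critical exponents. For the RFIM it does not. In the averaged theory a node saturates when $km$ exceeds $\Delta$, so the relevant degrees are of order $1/m$. On a quenched network $km$ must also exceed $\sqrt k$, so close to the transition they are of order $1/m^2$. This replaces $\gamma-3$ by $2\gamma-5$ and makes the singular term independent of the shape of the field distribution. The value $\beta=0.75$ reported in Ref.~\cite{LJN} at $\gamma=4$ lies between the exponents $1/2$ and $1$ on the two sides of the crossover in Eq.~(\ref{cross}). This is suggestive only, since those simulations used a moderate mean degree and nonsmooth field distributions, which our proof does not cover.

Some questions remain. We have not made the required size of $k_0$ explicit, and at small $k_0$ the result of Sec.~V assumes that the transition is continuous. For $3<\gamma\le5$ we have not classified the non-unimodal distributions with $\mathcal A\le0$. Nor have we excluded further jumps of $M$ inside the ordered phase.

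To conclude, at large finite mean degree the ground-state transition is continuous for every admissible field distribution when $5/2<\gamma\le3$, and it can be of either order when $\gamma>3$. The continuous transitions established here have $\beta=\max\{1/2,\,1/(2\gamma-5)\}$, with a logarithmic correction at $\gamma=7/2$.

\end{document}
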